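\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\def\RR{{\mathbb R}}
\def\DD{{\mathbb D}}
\def\PP{{\mathbf P}}
\def\EE{{\mathbf E}}
\def\one{{\mathbf 1}}
\def\dd{{\mathrm d}}
\def\D{{\mathrm D}}
\def\om{\omega}
\def\Om{\Omega}
\def\va{\varphi}
\def\la{\lambda}
\def\vth{\vartheta}
\def\eps{\varepsilon}
\def\uA{\underline{A}}
\DeclareMathOperator{\dist}{dist}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\medskip\par}

\begin{document}

\title{Convergence to Random Equilibria for Cooperative Stochastic Delay Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
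\maketitle

\begin{abstract}
We prove a stochastic counterpart of Hirsch's convergence theorem for cooperative irreducible equations with delay. No ellipticity, small noise or unique ergodicity is assumed. The key condition is that the range of the diffusion matrix, wherever it is nontrivial, contains a nonzero nonnegative vector. Then every solution almost surely either converges exponentially fast to one of countably many random equilibria, or the noise dies out along it. In the second case, for initial data outside countably many Lipschitz hypersurfaces, the solution approaches the deterministic equilibria in time average. For additive noise the condition is sharp.
\end{abstract}

\section{Introduction}

This paper determines the long-time behaviour of stochastic functional differential equations (sfde's) of the form
\begin{equation}\label{eq}
\dd x^i(t)=G^i(x_t)\,\dd t+\sigma^i(x^i(t))\cdot\dd W(t),\quad i=1,\dots,d,\qquad x_0=\eta,
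\end{equation}
with a cooperative irreducible drift $G$. Chueshov and Scheutzow \cite{CS13} proved that such equations generate order-preserving random dynamical systems (RDS's), which makes them accessible to the methods of monotone dynamics. The central result of the deterministic theory is Hirsch's theorem that a generic bounded orbit approaches the set of equilibria \cite{H85,H88}; see also \cite{Smi,EHS}, and \cite{PT} for discrete time. We ask whether it survives the addition of white noise.

Our main result, Theorem~\ref{main}, gives a positive answer under the following condition on the matrix $\sigma(z)$ with rows $\sigma^i(z^i)$:
\begin{center}
\emph{if $\sigma(z)\ne0$, then its range contains a nonzero vector of $\RR^d_+$.}
\end{center}
This holds, for instance, when the components have independent noises, however degenerate. We show that \emph{every} solution along which the noise does not die out converges exponentially fast to a random equilibrium. In particular, additive noise in a single component suffices for the convergence of all solutions. Without noise the corresponding statement is false, since cooperative systems can contain arbitrary unstable dynamics \cite{Sma}. Theorem~\ref{sharp} is a converse. Every constant matrix which violates the condition drives a cooperative irreducible system, with four additional noiseless components, in which even generic convergence to equilibria fails. We work with $C^1$ drifts and finitely many Wiener processes, and the noise coefficients are either affine or nonlinear on a bounded invariant box.

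Order-preserving RDS's were studied systematically in \cite{AC,Chu}. The results closest to ours are the synchronization theorems of Chueshov and Scheutzow \cite{CS04} and of Flandoli, Gess and Scheutzow \cite{FGS}. They assume that the laws of all solutions converge to one stationary measure, and deduce convergence in probability to a random equilibrium. Here convergence of the laws is a conclusion, several equilibria may coexist, and the convergence is almost sure and exponential. Other convergence results rely on sublinearity \cite{Chu}, small-gain conditions \cite{JL}, vanishing noise \cite{Ben,JSW} or a one-dimensional phase space \cite{KV,Mal}. For almost periodic forcing the direct analogue of Hirsch's theorem is known to fail \cite{SY}. To our knowledge Theorem~\ref{main} is new even without delay.

The material is arranged in four sections.

Section~\ref{s2} lists the hypotheses and derives positivity properties of the linearized equation from the pathwise representation of \cite{MS,CS13}.

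Section~\ref{s3} treats arbitrary noise. Generic orbits are shown to approach finite random invariant sets, which we call cycles (Theorem~\ref{generic}).

Section~\ref{s4} proves the main theorem. The positive noise direction is used twice. It prevents cancellations in an integration by parts formula, so that Bessel's inequality forces a negative Lyapunov exponent. Together with the zero--one law for Cameron--Martin shifts, it also connects the support of a stationary measure by chains of comparable points, so that a cycle has only one point.

Section~\ref{s5} contains the converse and applications to two models from \cite{CS13}.

\section{Preliminaries}\label{s2}

Fix $r>0$ and let $C=C([-r,0],\RR^d)$. As usual, $x_t(\tau)=x(t+\tau)$. For $v\in C$, let $\min v$ and $\max v$ be the extreme values of $v^i(\tau)$ over $i$ and $\tau$, and let $\|v\|=\max|v|$. We write $\eta\le\xi$ if $\min(\xi-\eta)\ge0$ and $\eta\ll\xi$ if $\min(\xi-\eta)>0$. Two points are \emph{strongly ordered} if $\eta\ll\xi$ or $\xi\ll\eta$. Vectors, such as $\one=(1,\dots,1)$ and the basis vectors ${\bf e}_j$, are identified with constant functions.

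A set is \emph{unordered} if it contains no strongly ordered pair. Such a set meets each line parallel to $\one$ at most once and lies on the graph of a Lipschitz function over a complementary hyperplane. In particular it is nowhere dense.

Let $\DD=\DD_1\times\dots\times\DD_d$ be a product of closed, possibly unbounded intervals with nonempty interior. The phase space is the set $X$ of all $\DD$-valued $\eta\in C$. Let $W$ be the canonical two-sided Wiener process in $\RR^l$ on the Polish space $\Om=C_0(\RR,\RR^l)$, with Wiener measure $\PP$ and shifts $\vth_t$. The following three hypotheses are assumed throughout.

\medskip\noindent{\bf Hypothesis (G).} The map $G:C\to\RR^d$ is continuously Fr\'echet differentiable with bounded derivative. There is a strongly connected directed graph without loops on $\{1,\dots,d\}$ such that for all $\eta\in X$:
\begin{itemize}
\item[(i)] $G^i(\eta)\ge0$ if $\eta^i(0)$ is the left endpoint of $\DD_i$, and $G^i(\eta)\le0$ if it is the right endpoint;
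\item[(ii)] $\D G^i(\eta)v\ge0$ whenever $v\ge0$ and $v^i(0)=0$;
\item[(iii)] $\D G^i(\eta){\bf e}_j>0$ for every edge $j\to i$.
\end{itemize}

\noindent{\bf Hypothesis (M).} Each $\sigma^i:\RR\to\RR^l$ is smooth, has bounded derivatives of all positive orders, and vanishes at the finite endpoints of $\DD_i$. Either $\DD$ is bounded or all $\sigma^i$ are affine.

\medskip\noindent{\bf Hypothesis (B).} For each $\eta\in X$, almost surely,
\[
\lim_{R\to\infty}\limsup_{t\to\infty}\frac1t\int_0^t1_{\{\|x_s\|>R\}}\,\dd s=0 .
\]

Hypothesis (B) replaces the boundedness of orbits in Hirsch's theorem. It is automatic if $\DD$ is bounded. Condition (G)(iii) is empty if $d=1$.

We recall the construction of the RDS from \cite{MS,CS13}, adding a control. Let $\psi^i_t$ be the flow of increasing smooth diffeomorphisms of $\RR$ generated by $\dd\psi=\sigma^i(\psi)\cdot\dd W$, see \cite{Kun}. It maps $\DD_i$ onto itself. For fixed $\om$ and bounded measurable $h:\RR_+\to\RR^l$ consider
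\begin{equation}\label{path}
x^i(t)=\psi^i_t(\zeta^i(t)),\qquad
\dot\zeta^i(t)=\frac{G^i(x_t)+\sigma^i(x^i(t))\cdot h(t)}{\partial\psi^i_t(\zeta^i(t))},\qquad x_0=\eta\in X.
\end{equation}
The unique solution $x^h$ stays in $\DD$. Indeed, by (G)(i) this is true if $x$ is replaced by its projection onto $\DD$ in the numerator, and then the projection has no effect. The solution is global, because either $\DD$ is bounded or the right-hand side is globally Lipschitz on bounded time intervals. By the usual theory of integral equations, $x^h_t$ is continuous under bounded a.e.\ convergence of $h$, and $x_t^{h+\eps k}$ is $C^1$ in $(\eta,\eps)$ for bounded measurable $k$.

If $h$ is a bounded progressively measurable process, the It\^o--Wentzell formula shows that $x^h$ solves \eqref{eq} with $\dd W+h\,\dd t$ in place of $\dd W$ (cf.\ \cite[Proposition 2.2]{CS13}). The maps $\va(t,\om)\eta=x^0_t$ form a cocycle on $X$ over $(\vth_t)$. We put
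\[
T=2dr .
\]

\begin{Proposition}\label{basic}
\begin{itemize}
\item[(a)] The operators $\D\va(t,\om)(\eta)$, $\eta\in X$, are positive. There is $0\le c\in L^1(\PP)$ with
\[
e^{-c(\om)}\one\le \D\va(t,\om)(\eta)\one\le e^{c(\om)}\one,\qquad 0\le t\le T,\ \eta\in X.
\]
In particular $\va$ preserves both $\le$ and $\ll$.
\item[(b)] There is $\kappa(\om,\eta)\in(0,1]$, measurable in $\om$ and continuous in $\eta$, such that $L=\D\va(T,\om)(\eta)$ satisfies $Lv\ge\kappa(\om,\eta)\|Lv\|\one$ for all $v\ge0$.
\item[(c)] Let $v=\partial_\eps x^{h+\eps k}|_{\eps=0}$. If $\sigma(x^h(s))k(s)\ge0$ for all $s$, then $v\ge0$. If moreover this vector is nonzero for $s$ in a subset of $[0,T]$ of positive measure, then $v_t\gg0$ for all $t\ge2T$.
\item[(d)] Almost surely, for all $\eta\in X$, the sequence $\frac1N\sum_{n<N}\delta_{\va(nT,\om)\eta}$ is tight.
\end{itemize}
\end{Proposition}

\begin{proof}
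Let $K$ bound the norms of all $\D G^i$. The functional $\ell^i_sv=\D G^i(x_s)v+Kv^i(0)$ is positive. To see this, subtract from $v\ge0$ the function $(v^i\wedge v^i(0)){\bf e}_i$, which has norm $v^i(0)$, and apply (G)(ii) to the difference.

Differentiating \eqref{path} with respect to $(\eta,h)$ in the direction $(v_0,k)$ gives
\begin{equation}\label{lin}
v^i(t)=Q^i(t)\Big[v^i(0)+\int_0^t\frac{\ell^i_sv_s+\sigma^i(x^i(s))\cdot k(s)}{Q^i(s)}\,\dd s\Big],
\end{equation}
where, with $J^i(t)=\partial\psi^i_t(\zeta^i(t))$,
\[
Q^i(t)=J^i(t)\exp\int_0^t\Big((\sigma^i)'\cdot h-K-(G^i+\sigma^i\cdot h)\frac{\partial^2\psi^i_s(\zeta^i(s))}{J^i(s)^2}\Big)\dd s .
\]
If $v_0\ge0$ and $\sigma k\ge0$, Picard iteration shows that $v\ge0$, and then $v^i/Q^i$ is nondecreasing.

(a) Take $h=k=0$. Let $M(\om)$ be the supremum of $\partial\psi^i_t+1/\partial\psi^i_t+|\partial^2\psi^i_t|$ over $i$, $t\le T$ and $\DD_i$. It has moments of all orders. For bounded $\DD$ this is a standard flow estimate \cite{Kun}; in the affine case $\partial\psi^i_t$ is a geometric Brownian motion independent of the starting point. Either $G$ is bounded on $X$ or $\partial^2\psi=0$. Hence $|\log Q^i|\le{\rm const}\cdot M^3$ on $[0,T]$, and the functions $v^i/J^i$ solve a linear delay equation with coefficients bounded by ${\rm const}\cdot M^3$. Let $c$ be a large multiple of $M^3$. The lower bound follows from \eqref{lin} and the upper bound from Gronwall's lemma.

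(b) Put $\eps_1=e^{-2c}$, a lower bound for $Q^i(t)/Q^i(s)$ on $[0,T]^2$, and
\[
\eps_2=1\wedge\min\{r\,\D G^i(x_s){\bf e}_j:\ 0\le s\le T,\ j\to i\}.
\]
Let $v_0\ge0$ and $\alpha=\|v_r\|$. Some component of $v$ is at least $\eps_1\alpha$ on $[r,T]$. If $v^j\ge\beta$ on $[t_0,T]$ and $j\to i$, then $v_s\ge\beta{\bf e}_j$ for $s\in[t_0+r,T]$, and \eqref{lin} gives $v^i\ge\eps_1\eps_2\beta$ on $[t_0+2r,T]$. After at most $d-1$ steps we obtain $v_T\ge(\eps_1\eps_2)^d\alpha\one$. On the other hand $v_r\le\alpha e^c\,\D\va(r,\om)(\eta)\one$, so $\|v_T\|\le\alpha e^{2c}$ by positivity. Take $\kappa=\eps_1^{d+1}\eps_2^d$.

(c) By \eqref{lin}, some component of $v$ is positive on $[T,\infty)$. Positivity spreads along the graph as in (b).

(d) If $\|x_{nT}\|>R$, then $\|x_s\|>R$ on a subinterval of $[nT-r,nT+r]$ of length $r$. So by (B) the upper density of such $n$ tends to $0$ as $R\to\infty$. This holds simultaneously for all $\eta$, because every $\eta$ lies between two members of a fixed countable set of constants in $X$. By \eqref{path} and the Arzel\`a--Ascoli theorem, the image of $\{\eta\in X:\|\eta\|\le R\}$ under $\va(T,\om)$ is relatively compact. By Egorov's theorem, applied to its modulus of continuity, this image lies in a deterministic compact set with probability arbitrarily close to one. Birkhoff's theorem completes the proof.
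\end{proof}

\section{Generic approach to random cycles}\label{s3}

Apart from smoothness and the ergodicity of $\vth_T$, this section uses only parts (a), (b) and (d) of Proposition~\ref{basic}. Write
\[
\eta_n=\va(nT,\om)\eta,\qquad c_n=c(\vth_{nT}\om),\qquad \Theta(\om,\eta,\xi)=(\vth_T\om,\eta_1,\xi_1).
\]
We identify $\Om\times X$ with the diagonal in $\Om\times X^2$. An \emph{invariant measure} on either space is a $\Theta$-invariant probability with marginal $\PP$ on $\Om$. Almost all its ergodic components are invariant measures in the same sense.

Define
\[
L(\om,\eta,\xi)=\int_0^1\D\va(T,\om)(\eta+s(\xi-\eta))\,\dd s,\qquad L_n=(L\circ\Theta^{n-1})\cdots(L\circ\Theta)L .
\]
Then $\xi_n-\eta_n=L_n(\xi-\eta)$. The operator $L$ satisfies the bounds (a) and (b), where $\kappa(\om,\eta,\xi)$ is the minimum of $\kappa(\om,\cdot)$ on the segment from $\eta$ to $\xi$. The sequences
\[
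A_n=\log\max L_n\one=\log\|L_n\|,\qquad \uA_n=\log\min L_n\one
\]
are subadditive and superadditive, respectively, and are bounded in modulus by $\sum_{j<n}c_j$. Cut $[0,n)$ into blocks of length $m$ in the $m$ possible ways and average. Since $c_n=o(n)$ almost surely, we get
\begin{equation}\label{blocks}
\frac1m\sum_{j<n}\uA_m\circ\Theta^j-o(n)\le\uA_n\le A_n\le\frac1m\sum_{j<n}A_m\circ\Theta^j+o(n),
\end{equation}
with errors that depend on $\om$ and $m$ but not on $(\eta,\xi)$.

By (b), $A_n-\uA_n\le-\log\kappa\circ\Theta^{n-1}$. For an invariant measure $\rho$, the uniformly integrable sequence $(A_n-\uA_n)/n$ therefore tends to $0$ in $L^1(\rho)$. The top Lyapunov exponent thus satisfies
\begin{equation}\label{exp}
\la(\rho):=\inf_m\frac1m\int A_m\,\dd\rho=\sup_m\frac1m\int\uA_m\,\dd\rho .
\end{equation}
It is the average of the exponents of the ergodic components of $\rho$.

A \emph{limit measure} of a point $z$ in $\Om\times X$ or $\Om\times X^2$ is a weak limit point of $\frac1N\sum_{n<N}\delta_{\Theta^nz}$. A \emph{test function} is a function which is measurable in $\om$, continuous in the other variables, and bounded in modulus by an integrable function of $\om$.

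\begin{Lemma}\label{limits}
Fix countably many test functions. For almost every $\om$ the following holds for all $z=(\om,\eta,\xi)$. The empirical measures of $z$ are tight. If they converge to $\rho$ along a subsequence, then $\rho$ is invariant, and along that subsequence the integrals of the test functions converge to their $\rho$-integrals, and $\uA_N(z)/N\to\la(\rho)$.
\end{Lemma}

\begin{proof}
The marginals on $\Om$ converge to $\PP$, so tightness follows from (d). A bounded test function is jointly continuous on $\Om'\times X^2$ for compact sets $\Om'$ of probability arbitrarily close to one. This is the Scorza-Dragoni theorem; it follows from Lusin's theorem applied to the upper and lower Lipschitz regularizations at a countable dense set of points. By truncation and Tietze's theorem, every test function therefore differs from a bounded continuous function by at most a function of $\om$ with arbitrarily small mean. Birkhoff's theorem for these error bounds gives convergence of the integrals.

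Add to the family the functions $g\circ\Theta$, with $g$ in a countable measure-determining set of bounded continuous functions. This gives invariance. Adding all $A_m$ and $\uA_m$ gives the last claim, by \eqref{blocks} and \eqref{exp}.
\end{proof}

Only countably many test functions will occur, and we apply the lemma to all of them.

\begin{Definition}{\rm
An ergodic invariant measure $\mu=\mu_\om(\dd\eta)\PP(\dd\om)$ on $\Om\times X$ is a \emph{cycle} if $Z_\mu(\om):={\rm supp}\,\mu_\om$ is almost surely finite. It is a \emph{sink} if $\la(\mu)<0$. A point $(\om,\xi)$ is \emph{attracted} by a sink $\mu$ if $\|\xi_n-\eta_n\|\to0$ exponentially fast for some $\eta\in Z_\mu(\om)$. An invariant measure \emph{charges} $\mu$ if $\mu$ is an atom of its ergodic decomposition.}
\end{Definition}

The next two lemmas adapt known ideas: the Birkhoff--Hopf contraction behind exponential separation \cite{PT,MiS}, and Le Jan's argument for the atomicity of sample measures \cite{LeJ}. For stable minimal sets of almost periodic systems compare \cite{SY}.

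\begin{Lemma}\label{local}
Let $\mu$ be ergodic on $\Om\times X$ with $\la(\mu)\le0$. There are $\gamma>0$ and a measurable function $0<\varrho\le1$ such that for $\mu$-a.e.\ $(\om,\eta)$ the following holds. Suppose that $\xi\in X$, $\|\xi-\eta\|<\varrho(\om,\eta)$, and that either $\la(\mu)<0$ or $\xi_n,\eta_n$ are never strongly ordered. Then $\|\xi_n-\eta_n\|\le e^{-\gamma n}$ for all $n$.
\end{Lemma}

\begin{proof}
Put $v_n=\xi_n-\eta_n$ and $w_n=L_n\one$. Let $\alpha_n$ and $\beta_n$ be the minimum and maximum of $v_n/w_n$. Apply (b) to the nonnegative vectors $v_n-\alpha_nw_n$ and $\beta_nw_n-v_n$. The norms of their images add up to at least $(\beta_n-\alpha_n)\|w_{n+1}\|$, and $\one\ge w_{n+1}/\|w_{n+1}\|$. Hence
\[
\beta_{n+1}-\alpha_{n+1}\le(1-\kappa\circ\Theta^n)(\beta_n-\alpha_n).
\]
If $\xi_n,\eta_n$ are not strongly ordered, then $\alpha_n\le0\le\beta_n$, and so
\begin{equation}\label{contr}
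\|v_n\|\le2\|v_0\|\exp\Big(A_n-\sum_{j<n}\kappa\circ\Theta^j\Big).
\end{equation}
With $\kappa$ replaced by $0$, this holds for all pairs. We make this replacement if $\la(\mu)<0$.

Let $g_{m,\delta}(\om,\eta)$ be the supremum of $(A_m/m-\kappa)(\om,\eta,\xi)$ over $\|\xi-\eta\|<\delta$. By \eqref{exp} and dominated convergence, $\int g_{m,\delta}\,\dd\mu<-\gamma<0$ for suitable $m$, $\gamma$ and $\delta\le1$. By \eqref{blocks}, \eqref{contr} and Birkhoff's theorem, there is an a.e.\ finite $K(\om,\eta)\ge1$ such that $\|v_n\|\le K\|v_0\|e^{-\gamma n}$ as long as $\|v_j\|<\delta$ for all $j<n$. Take $\varrho=\delta/K$ and use induction.
\end{proof}

\begin{Lemma}\label{cycles}
\begin{itemize}
\item[(i)] If $\mu$ is ergodic, then $Z_\mu(\om)$ is unordered and $\va(T,\om)Z_\mu(\om)\subset Z_\mu(\vth_T\om)$ almost surely.
\item[(ii)] If also $\la(\mu)\le0$, then $\mu$ is a cycle.
\item[(iii)] There are at most countably many sinks. For almost every $\om$ and all $\xi$, if a limit measure of $(\om,\xi)$ charges a sink $\mu$, then $(\om,\xi)$ is attracted by $\mu$. In the latter case $\mu$ is its only limit measure.
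\end{itemize}
\end{Lemma}

\begin{proof}
(i) Invariance means $\va(T,\om)\mu_\om=\mu_{\vth_T\om}$. This gives the inclusion and the invariance of $\mu^{(2)}=\mu_\om(\dd\eta)\mu_\om(\dd\xi)\PP(\dd\om)$. The set $\{\eta\ll\xi\}$ is forward invariant. If it had positive measure, the normalized restriction of $\mu^{(2)}$ to it would be invariant. Its two marginals would be absolutely continuous with respect to $\mu$, hence equal to $\mu$. This is impossible, because $\arctan\eta^1(0)<\arctan\xi^1(0)$ on that set. Since $\ll$ is an open relation, (i) follows.

(ii) By (i) and Lemma~\ref{local}, for $\mu$-a.e.\ $(\om,\eta)$ the set of $\xi$ with $\|\xi_n-\eta_n\|\to0$ has positive $\mu_\om$-measure. By Poincar\'e recurrence, $\mu^{(2)}$-almost every such pair is diagonal. Hence $\mu_\om\{\eta\}>0$. This mass does not decrease along orbits, so it is a.e.\ constant.

(iii) For a sink $\mu$, almost surely every point of the finite set $Z_\mu(\om)$ has $\mu$ as its only limit measure. The same is then true of every attracted point. By Lemma~\ref{local}, each sink attracts some point of a fixed countable dense subset of $X$ with positive probability. For a given point these events are almost disjoint, which proves countability. Finally, the test function
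\[
g(\om,\xi)=\int\big(\varrho(\om,\eta)-\|\xi-\eta\|\big)^+\mu_\om(\dd\eta)
\]
has positive integral for every measure that charges $\mu$. If a limit measure does so, then $g(\Theta^n(\om,\xi))>0$ for some $n$. Now apply Lemma~\ref{local} and use $Z_\mu(\vth_{nT}\om)=\va(nT,\om)Z_\mu(\om)$.
\end{proof}

We next use the supports of ergodic measures as barriers, in the spirit of the invariant hypersurfaces of Tak\'a\v{c} \cite{Tak}.

\begin{Theorem}\label{generic}
There are unordered sets $H_j(\om)\subset X$, $j\ge1$, with measurable graphs such that for almost every $\om$ and every $\eta\notin\bigcup_jH_j(\om)$, either $(\om,\eta)$ is attracted by a sink, or all its limit measures are mixtures of cycles with exponent zero.
\end{Theorem}

\begin{proof}
\emph{Step 1: countably many barriers.} Describe a random closed set by its distances from the points of a countable dense subset of $X$. Convergence in probability of these distances is separable and metrizable. We can therefore choose a sequence $(Z_j)$ which is dense among the sets $Z_\mu$ with $\mu$ ergodic. Put
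\[
B_{m,j}(\om,\eta)=\inf\big\{\uA_m(\om,\eta,\eta+t\one):\ |t|\le\dist(\eta,Z_j(\om)),\ \eta+t\one\in X\big\}.
\]
Let ${\cal R}_j$ be the set of ergodic $\mu$ with $\int B_{m,j}\,\dd\mu>0$ for some $m$. By \eqref{exp}, such measures have positive exponent. Conversely, let $\mu$ be ergodic with $\la(\mu)>0$. Then $\int\uA_m\,\dd\mu>0$ for some $m$. Along a suitable sequence of indices $j$ we have $\dist(\eta,Z_j(\om))\to0$ $\mu$-a.e. By dominated convergence, $\mu$ belongs to some ${\cal R}_j$.

Let $U_j^+(\om)$ be the set of $\xi$ such that $\xi_n\gg z$ for some $n$ and some $z\in Z_j(\vth_{nT}\om)$. Define $U_j^-(\om)$ in the same way with $\ll$. By Lemma~\ref{cycles}(i), almost surely no point of $U_j^+$ lies below a point of $U_j^-$. Let $H_j(\om)$ consist of those $\eta$ for which, for both signs and all rational $t>0$,
\[
\eta\pm t\one\in X\quad\Longrightarrow\quad\eta\pm t\one\in U_j^\pm(\om).
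\]
On the exceptional null set let $H_j$ be empty. Then $H_j(\om)$ is unordered, because $\eta\ll\eta'$ implies $\eta\le\eta+t\one\le\eta'-t\one\le\eta'$ for small $t$.

\emph{Step 2: exceptional points belong to some $H_j$.} Suppose that $(\om,\eta)$ satisfies neither alternative. By Lemma~\ref{cycles} and Step 1, it has a limit measure $\mu$ whose components almost all have nonnegative exponent and belong to some ${\cal R}_j$ with positive probability. We claim that every $\xi\gg\eta$ in $X$ lies in $U_j^+(\om)$. The symmetric claim is proved in the same way, and together they give $\eta\in H_j(\om)$.

Assume that $\xi\notin U_j^+(\om)$ and put $\Delta(\om,\eta,\xi)=\min(\xi-\eta)$. Then
\begin{equation}\label{barrier}
0\le\Delta\circ\Theta^n\le\dist(\eta_n,Z_j(\vth_{nT}\om))\quad\mbox{for all }n.
\end{equation}
Choose a limit measure $\rho$ of $(\om,\eta,\xi)$ with first marginal $\mu$. By Lemma~\ref{limits}, the inequalities \eqref{barrier} hold $\rho$-a.e. By (b), an ordered pair becomes diagonal or strongly ordered after one step. Hence almost every ergodic component $\rho'$ of $\rho$ is carried by the diagonal or by $\{\Delta>0\}$.

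Consider a component of the second kind. On $\{\Delta>0\}$ the difference $A_n-\log\|\xi_n-\eta_n\|$ is bounded in $n$. Since $\|\xi_n-\eta_n\|$ is stationary, $\la(\rho')=0$. Moreover, comparing $\xi$ with $\eta+\Delta\one\in X$ and using \eqref{barrier}, we get
\[
\log\Delta\circ\Theta^m-\log\Delta\ge B_{m,j}\qquad\rho'\mbox{-a.e.}
\]
The averages of the left side along $\Theta^m$ tend to zero in probability. Thus $\int B_{m,j}\,\dd\rho'\le0$ for all $m$, and the first marginal of $\rho'$ is not in ${\cal R}_j$.

The first marginals of the components of $\rho$ form the ergodic decomposition of $\mu$. So almost all components of $\rho$ have nonnegative exponent, and those lying over ${\cal R}_j$ are diagonal and have positive exponent. Hence $\la(\rho)>0$. By Lemma~\ref{limits}, the distance $\|\xi_N-\eta_N\|\ge\Delta e^{\uA_N}$ of our two orbits grows exponentially along a subsequence.

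This contradicts tightness. Indeed, given $\eps>0$, there is $R$ such that for every large $N$ some $n\in[(1-\eps)N,N]$ has $\|\xi_n-\eta_n\|\le R$. Then
\[
\log\|\xi_N-\eta_N\|\le\log R+\sum_{(1-\eps)N\le i<N}c_i=\eps N\,\EE c+o(N).
\]
\end{proof}

\section{Convergence theorem for sfde's}\label{s4}

In this section we add the following condition.

\medskip\noindent{\bf Hypothesis (P).} For every $z\in\DD$ with $\sigma(z)\ne0$ there is $k\in\RR^l$ such that $\sigma(z)k\ge0$ and $\sigma(z)k\ne0$.

\begin{Remark}{\rm
The condition at $z$ is satisfied if $\sigma(z)$ has rank $d$, and also if some nonzero column of $\sigma(z)$ or of $\sigma(z)\sigma(z)^{\sf T}$ has entries of one sign. Thus (P) covers all scalar equations and all systems with independent or nonnegatively correlated noises.}
\end{Remark}

A \emph{random equilibrium} is a random variable $u:\Om\to X$ with $\va(t,\om)u(\om)=u(\vth_t\om)$ a.s.\ for each $t\ge0$. We call it \emph{attracting} if $\delta_{u(\om)}\PP(\dd\om)$ is a sink. By Lemma~\ref{local} it then attracts a random neighbourhood. Let
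\[
{\cal E}=\{z\in\DD:\ G(z)=0,\ \sigma(z)=0\},
\]
with the convention $\dist(z,\emptyset)=\infty$.

\begin{Theorem}[Convergence Theorem]\label{main}
Assume {\rm(G)}, {\rm(M)}, {\rm(B)} and {\rm(P)}. There is an at most countable family $(u_j)$ of attracting random equilibria, measurable with respect to the past of $W$, with the following properties.
\begin{enumerate}
\item For every $\eta\in X$, almost surely either
\begin{equation}\label{conv}
\limsup_{t\to\infty}\frac1t\log\|\va(t,\om)\eta-\va(t,\om)u_j(\om)\|<0\quad\mbox{for some }j=j(\om,\eta),
\end{equation}
or the noise dies out, in the sense that
\begin{equation}\label{dies}
\lim_{t\to\infty}\frac1t\int_0^t1\wedge|\sigma(x(s))|\,\dd s=0.
\end{equation}
\item For every $\eta$ outside a deterministic countable union of unordered sets, almost surely either \eqref{conv} holds or
\begin{equation}\label{quasi}
\lim_{t\to\infty}\frac1t\int_0^t1\wedge\dist(x(s),{\cal E})\,\dd s=0 .
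\end{equation}
\end{enumerate}
\end{Theorem}

As in Hirsch's theorem, the exceptional set is meagre and meets each strongly ordered arc in an at most countable set.

The proof rests on three propositions. An invariant measure on $\Om\times X$ is \emph{Markov} if under it $(\eta,W|_{(-\infty,0]})$ is independent of $W|_{[0,\infty)}$. It is \emph{noiseless} if almost surely $\sigma(x(s))=0$ for all $s\in[0,T]$, and hence for all $s\ge0$.

We fix a Borel map $k_0:\DD\to\RR^l$ with $|k_0|\le1$ such that $\sigma(z)k_0(z)$ is nonnegative, and nonzero whenever $\sigma(z)\ne0$. By (P), one can take the unique maximizer of $\one\cdot\sigma(z)k-|k|^2$ on $\{|k|\le1,\ \sigma(z)k\ge0\}$.

\begin{Proposition}\label{negative}
A Markov measure $\mu$ which is not noiseless charges a sink.
\end{Proposition}

\begin{proof}
\emph{Step 1: integration by parts.} We follow Bismut's method \cite{Bis}. Put
\[
F(\eta)=\arctan\eta^1(0),\qquad Y_j=\int_{jT}^{(j+1)T}k_0(x(s))\cdot\dd W(s).
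\]
Let $k(s)=k_0(x(s))1_{[0,T]}(s)$ and $v=\partial_\eps x^{\eps k}|_{\eps=0}$. For fixed $\eta$, Girsanov's theorem and uniqueness in law give
\[
\EE\Big[F(x_t^{\eps k})\exp\Big(-\eps Y_0-\frac{\eps^2}2\int_0^T|k|^2\,\dd s\Big)\Big]=\EE F(x_t).
\]
The coefficients of \eqref{eq} are Lipschitz, so $\|x_t^{\eps k}-x_t\|/\eps$ is bounded in $L^2$. We may thus differentiate at $\eps=0$, and obtain $\EE[\D F(x_t)v_t]=\EE[F(x_t)Y_0]$. The integrand on the left is nonnegative. Since $\mu$ is Markov, the identity remains true with $\EE$ replaced by $\EE_\mu$.

Under $\mu$ the $Y_j$ are orthogonal with second moments at most $T$. By stationarity, $\EE_\mu[F(\eta_n)Y_j]=\EE_\mu[F(\eta_{n-j})Y_0]$ for $j<n$. Bessel's inequality for the bounded variable $F(\eta_n)$, with $n\to\infty$, yields
\begin{equation}\label{bessel}
\sum_{m\ge1}\big(\EE_\mu[\D F(\eta_m)v_{mT}]\big)^2<\infty .
\end{equation}
For $m\ge2$ we have $v_{(m+1)T}=(L_{m-1}\circ\Theta^2)v_{2T}$. By Proposition~\ref{basic}(a),(b),
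\[
\D F(\eta_{m+1})v_{(m+1)T}\ge w\;e^{A_m\circ\Theta}\;(w'\circ\Theta^m),
\]
where $w=e^{-c_1}\min v_{2T}\ge0$ and $w'=\kappa/(1+\|\eta_1\|^2)>0$. Since $\mu$ is not noiseless, Proposition~\ref{basic}(c) gives $\mu(w>0)>0$. Choose $\eps>0$ such that $\Gamma=\{w>\eps,\ w'>\eps\}$ has measure $a>0$. Then \eqref{bessel} implies
\begin{equation}\label{square}
\sum_mp_m^2<\infty,\qquad p_m:=\mu\big(\Gamma\cap\Theta^{-m}\Gamma\cap\{A_m\circ\Theta>-1\}\big).
\end{equation}

\emph{Step 2: from \eqref{square} to a negative exponent.} Suppose that $\mu$ charges no sink. There are only countably many sinks, so by Kingman's theorem $A_n/n$ has a finite nonnegative limit $\mu$-a.e. With $S_n=A_{n+1}$ this gives
\begin{equation}\label{nodrop}
\max_{0\le i\le j<N}(S_i-S_j)=o(N)\qquad\mu\mbox{-a.e.}
\end{equation}
Call $i$ a \emph{visit} if $\Theta^i(\om,\eta)\in\Gamma$. Call a pair of visits $i<j$ \emph{bad} if $S_j>S_i-1$. Since $S_j-S_i\le A_{j-i}\circ\Theta^{i+1}$, the probability that $(i,j)$ is a bad pair is at most $p_{j-i}$.

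For a dyadic interval of length $2^s$, let $I$ be the number of bad pairs with one element in each half. By \eqref{square} and the Cauchy--Schwarz inequality,
\[
\EE_\mu I\le2^s\sum_{m<2^s}p_m\le K2^{3s/2}
\]
with a constant $K$. Mark the $\lfloor\sqrt I\rfloor$ visits in the left half with the smallest values of $S$, and the $\lfloor\sqrt I\rfloor$ visits in the right half with the largest values. If a half contains fewer visits, mark them all. No two unmarked visits from opposite halves form a bad pair, since otherwise there would be at least $(\lfloor\sqrt I\rfloor+1)^2>I$ such bad pairs.

Let $N$ be a power of two. Carry out this marking in every dyadic subinterval of $[0,N)$ of length greater than $2^{s_0}$. The expected number of marks is at most
\[
N\sum_{s>s_0}2\sqrt K\,2^{-s/4}\le aN/2
\]
if $s_0$ is large, independently of $N$. The expected number of visits is $aN$. So with probability at least $a/4$ there are at least $aN/4$ visits which are never marked. They occupy at least $2^{-s_0}aN/4$ dyadic intervals of length $2^{s_0}$. Select one in each of these intervals. Any two selected visits lie in opposite halves of a dyadic interval longer than $2^{s_0}$. Hence $S$ drops by at least $1$ from each selected visit to the next. For large $N$ this contradicts \eqref{nodrop}.
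\end{proof}

\begin{Proposition}\label{silent}
Let $\mu$ be a noiseless Markov measure whose components almost all have exponent at most zero. Then $\mu$ is carried by $\Om\times{\cal E}$.
\end{Proposition}

\begin{proof}
Let $\Phi_t$ be the order-preserving semiflow of $\dot x=G(x_t)$. For $\mu$-a.e.\ $\eta$, the deterministic solution starting at $\eta$ stays in the zero set of $\sigma$. So it and all its time translates solve \eqref{eq}. For a positive integer $q$ and $\xi=\Phi_{T/q}\eta$, we therefore have $\eta_n=\Phi_{nT}\eta$ and $\xi_n=\Phi_{T/q}\eta_n$ for all $n$, $\mu$-a.e.

If $\xi_n\gg\eta_n$ for some $n$, then $\Phi_{jT/q}\eta_n$ increases with $j$. Hence $\eta_m\ge\xi_n\gg\eta_n$ for all $m>n$, which Poincar\'e recurrence excludes. In the same way we exclude $\xi_n\ll\eta_n$. Lemma~\ref{local}, applied to the components of $\mu$, now gives $\|\Phi_{T/q}\eta_n-\eta_n\|\to0$ for all large $q$. By recurrence, $\Phi_{T/q}\eta=\eta$ for all large $q$. So $\eta$ is an equilibrium of $\Phi$.
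\end{proof}

\begin{Proposition}\label{onepoint}
Every Markov sink has the form $\delta_{u(\om)}\PP(\dd\om)$ for a random equilibrium $u$ measurable with respect to the past of $W$.
\end{Proposition}

\begin{proof}
Let $\mu$ be a Markov sink. If it is noiseless, then by Proposition~\ref{silent} and ergodicity it is carried by a single point of ${\cal E}$. Assume that it is not noiseless.

\emph{Step 1: invariance in continuous time.} Let $\Theta_t(\om,\eta)=(\vth_t\om,\va(t,\om)\eta)$. This map commutes with $\Theta$, so $\Theta_t\mu$ is ergodic. The chain rule and Proposition~\ref{basic}(a) give $A_n\circ\Theta_t\le A_n+c_0+c_n$ for $t\le T$. Thus $\Theta_t\mu$ is a sink. The weakly continuous curve $t\mapsto\Theta_t\mu$ takes at most countably many values, so it is constant.

It follows that the marginal $\pi$ of $\mu$ on $X$ is stationary for \eqref{eq}, and that $\pi\{\sigma(\eta(0))\ne0\}>0$. Let $S={\rm supp}\,\pi$. The function $\eta\mapsto\PP(\va(t,\cdot)\eta\notin S)$ is lower semicontinuous and vanishes $\pi$-a.e., so it vanishes on $S$.

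\emph{Step 2: chains in the support.} Let $S'$ be the set of points of $S$ which are strongly ordered with some point of $S$. Call two points of $S'$ equivalent if they are joined by a finite chain in $S$ whose consecutive members are strongly ordered, in either direction. The equivalence classes are open in $S$, so there are at most countably many. We show that one class has full $\pi$-measure.

By the theorems of Birkhoff and Fubini, we can choose $\eta\in S$ with $\sigma(\eta(0))\ne0$ such that, almost surely, $(\eta_n)$ visits each class $O$ with frequency $\pi(O)$. Fix $t\ge2T$. For each deterministic bounded $h$, pathwise uniqueness gives
\begin{equation}\label{shift}
x^h_t(\om)=x_t\Big(\om+\int_0^\cdot h(s)1_{[0,t]}(s)\,\dd s\Big)\quad\mbox{a.s.},
\end{equation}
so $x_t^h\in S$ a.s.\ by the Cameron--Martin theorem. Apply this to the step functions with rational data and use continuity in $h$. For almost every $\om$ we obtain $x^h_t(\om)\in S$ for \emph{all} bounded measurable $h$.

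Fix such an $\om$ and any $h$, and put $k(s)=k_0(x^h(s))$. Since $\sigma(x^h(s))\ne0$ for small $s$, Proposition~\ref{basic}(c) gives $x_t^{h+\eps k}\gg x_t^h$ for small $\eps>0$. Hence $x_t^h\in S'$ for all $h$. The curve $\alpha\mapsto x_t^{\alpha h}$ is continuous and the classes are open, so $x_t^h$ lies in the class of $x_t$.

By \eqref{shift}, each event $\{x_t\in O\}$ is thus invariant, up to null sets, under a dense subspace of Cameron--Martin shifts on $[0,t]$. By the Gaussian zero--one law \cite[Section 2.5]{Bog}, such an event has probability $0$ or $1$. So $x_t$ lies almost surely in a deterministic class $O(t)$. Since paths are continuous, $\PP(x_s\in O(t))>0$ for $s$ close to $t$. Therefore $O(t)$ is locally constant, hence equal to a single class $O$ on $[2T,\infty)$. By the choice of $\eta$, we have $\pi(O)=1$.

\emph{Step 3: synchronization along chains.} We use the principle from \cite{CS04,FGS} that ordered orbits with the same statistics approach each other; chains of order intervals also appear in \cite{FGS}. Let $F$ run through the functions $\arctan\eta^i(\tau)$ with rational $\tau$. Let $Y(\om)$ be the set of $\xi\in O$ such that
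\[
\frac1N\sum_{n<N}F(\xi_n)\to\int F\,\dd\pi\quad\mbox{for all these }F.
\]
By ergodicity, $Z_\mu(\om)\subset Y(\om)$ a.s. Since $\mu$ is Markov and $Y(\om)$ depends only on the future of $W$, also $\pi(Y(\om))=1$ a.s. In particular $Y(\om)$ is dense in $S$.

If $\xi,\xi'\in Y(\om)$ are ordered, then $F(\xi_n)-F(\xi'_n)$ has constant sign, so
\begin{equation}\label{mean}
\frac1N\sum_{n<N}|F(\xi_n)-F(\xi'_n)|\to0 .
\end{equation}
Any two points of $Y(\om)$ are joined by a chain, and its intermediate points can be moved into $Y(\om)$ because $\ll$ is open. Hence \eqref{mean} holds for all $\xi,\xi'\in Z_\mu(\om)$. Integrating with respect to the invariant measure $\mu^{(2)}$, we find $F(\xi)=F(\xi')$ $\mu^{(2)}$-a.e. The functions $F$ separate points, so $\mu_\om=\delta_{u(\om)}$. By Step 1, $u$ is a random equilibrium. It depends only on the past because $\mu$ is Markov.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
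Let $(u_j)$ be the equilibria given by the Markov sinks. Fix $\eta\in X$.

Almost surely all limit measures of $(\om,\eta)$ are Markov. Indeed, let $g_1$ be a bounded continuous function of $(\eta,W|_{(-\infty,0]})$, and let $g_2$ be a bounded continuous function of $W|_{[0,qT]}$ with mean zero. For $n$ in a residue class modulo $q$, the variables $(g_1g_2)\circ\Theta^n$ are bounded martingale differences. Their averages tend to zero almost surely, and countably many pairs $g_1,g_2$ suffice to characterize independence.

If $(\om,\eta)$ is attracted by a sink, then this sink is its limit measure and is therefore Markov. Proposition~\ref{onepoint} gives \eqref{conv} along the times $nT$. Proposition~\ref{basic}(a) and $c_n=o(n)$ extend it to all times.

Otherwise no limit measure charges a sink, by Lemma~\ref{cycles}(iii). By Proposition~\ref{negative}, all limit measures are then noiseless. Lemma~\ref{limits}, with the test function $\int_0^T1\wedge|\sigma(x(s))|\,\dd s$, gives \eqref{dies}. This proves part 1.

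If in the second case $\eta\notin\bigcup_jH_j(\om)$, then by Theorem~\ref{generic} and Proposition~\ref{silent} all limit measures are carried by $\Om\times{\cal E}$. The test function $\int_0^T1\wedge\dist(x(s),{\cal E})\,\dd s$ gives \eqref{quasi}. So part 2 holds for all $\eta$ outside the sets
\[
N_{j,q}=\{\eta:\ \PP(\eta\in H_j(\om))>1/q\},\qquad j,q\ge1.
\]
For strongly ordered points the events $\{\eta\in H_j(\om)\}$ are disjoint. Hence $N_{j,q}$ contains no $\ll$-increasing sequence of length $q$. Sorting its points by the length of the longest such sequence ending at them splits $N_{j,q}$ into fewer than $q$ unordered sets.
\end{proof}

\begin{Corollary}\label{all}
In addition to the hypotheses of Theorem~\ref{main}, suppose that no solution of $\dot x=G(x_t)$ in $\DD$ stays in the zero set of $\sigma$ for all $t\ge0$. Then \eqref{conv} holds almost surely for every $\eta\in X$. The law of $x_t$ converges weakly to a convex combination of the laws $\pi_j$ of the $u_j$, and every stationary measure is such a combination.
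\end{Corollary}

\begin{proof}
There is no noiseless measure, so the preceding proof gives \eqref{conv}. Let $\Om_j$ be the event that it holds with index $j$. Since the Wiener shift is mixing, for bounded Lipschitz $F$ we have
\[
\EE F(x_t)=\sum_j\EE[1_{\Om_j}F(u_j\circ\vth_t)]+o(1)\to\sum_j\PP(\Om_j)\int F\,\dd\pi_j .
\]
Integration in $\eta$ with respect to a stationary measure gives the last claim.
\end{proof}

\section{Sharpness and examples}\label{s5}

\subsection{Noise without a positive direction}

For a constant nonzero matrix satisfying (P), Corollary~\ref{all} gives convergence of all solutions. Appending zero rows does not affect (P). The next result therefore identifies exactly which additive noises force convergence in all cooperative irreducible systems they drive.

\begin{Theorem}\label{sharp}
Let $\Sigma\ne0$ be a constant $n\times l$ matrix whose range meets $\RR^n_+$ only at $0$. Let $d=n+4$, $\DD=\RR^d$, and let $\sigma$ be $\Sigma$ with four zero rows appended. Then there is a smooth drift without delay such that {\rm(G)}, {\rm(M)} and {\rm(B)} hold and some sink has at least two points in almost every fibre. For all $\eta$ in a nonempty open set, none of \eqref{conv}, \eqref{dies}, \eqref{quasi} holds on an event of positive probability, whichever countable family of equilibria is chosen.
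\end{Theorem}

\begin{proof}
We embed a randomly forced planar system into a cooperative one by the familiar device of doubling the variables.

\emph{Step 1: the drift.} By Stiemke's alternative there is $b\gg0$ in $\RR^n$ with $b^{\sf T}\Sigma=0$ and $b\cdot\one=1$. We may assume that the first row $\Sigma^1$ is nonzero. For $(q,y,y')\in\RR^n\times\RR^2\times\RR^2$ put
\[
p=q^1/|\Sigma^1|,\qquad z=(y-y')/2,\qquad w=(y+y')/2 .
\]
Take a smooth odd planar vector field with compact support which, in polar coordinates $(\rho,\alpha)$ near the unit circle, is given by $\dot\rho=-2(\rho-1)$, $\dot\alpha=-\sin2\alpha$. Let $V(p,\cdot)$ be this field rotated by the angle $p$. Define a $2\times2$ matrix $M(p,z)$ by
\[
M_{ii}=\partial_{z_i}V_i+\tfrac14,\qquad M_{ij}=\big((\partial_{z_j}V_i)^2+\tfrac1{16}\big)^{1/2}+\tfrac14\quad(i\ne j).
\]
Let $K>0$ bound its entries, and put
\[
N_i(p,z,w)=\sum_{j=1}^2\big(Kw_j+(M_{ij}(p,z)-K)\,\delta\tanh(w_j/\delta)\big).
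\]
Let $\chi$ be a smooth odd function which vanishes on $[-2,2]$ and has slope $3K$ outside $[-3,3]$. We apply it componentwise. The system is
\begin{align*}
\dd q&=\big[-q+\tfrac12(b\cdot q)\one+\eps\tanh(w_1)\one\big]\dd t+\Sigma\,\dd W,\\
\dot y&=\beta\big[V+N-\chi(y)+K'(b\cdot q)\one\big],\\
\dot y'&=\beta\big[-V+N-\chi(y')+K'(b\cdot q)\one\big].
\end{align*}
We have $\partial_{w_j}N_i\ge M_{ij}$ and $\partial_zN=O(\delta)$. Hence all off-diagonal derivatives in the $(y,y')$ block are at least $\frac\beta2(\frac14-O(\delta))$. Fix $\delta$ so small that they are positive. Then fix $K'$ so large that the derivatives of this block with respect to $q$ are positive. Now (G) holds for all $\beta,\eps>0$.

The variable $b\cdot q$ solves a stable linear equation with bounded forcing and no noise, so it is bounded. Then $(y,y')$ is bounded by the choice of $\chi$, and $q$ differs from an Ornstein--Uhlenbeck process by a bounded function. Thus (B) holds.

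\emph{Step 2: a stationary law.} The set
\[
{\cal Y}=\{q\in{\rm range}\,\Sigma,\ w=0,\ |z|=1\}
\]
is invariant. Writing $z=(\cos\alpha,\sin\alpha)$, the motion on it is
\[
\dd q=-q\,\dd t+\Sigma\,\dd W,\qquad\dot\alpha=-\beta\sin2(\alpha-p).
\]
It does not depend on $\eps$. H\"ormander's condition holds, because the first two derivatives of the sine have no common zero. By the support theorem, every open subset of ${\cal Y}$ is reached with positive probability at every large time. Indeed, $q$ can be steered freely, the choice $p=\alpha+\pi/4$ rotates $\alpha$, and $p=\alpha$ holds it fixed. By tightness and Doob's theorem \cite{DPZ}, there is a unique stationary law $\nu$ on ${\cal Y}$, and it is mixing. By uniqueness it is invariant under $z\mapsto-z$.

Let $\pi$ be the corresponding law of segments. The associated Markov measure, given by
\[
\mu_\om=\lim_{m\to\infty}\va(mT,\vth_{-mT}\om)\pi ,
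\]
is ergodic (see \cite{Arn} for this correspondence). Each $\mu_\om$ is invariant under $z\mapsto-z$, so it is not a point mass.

\emph{Step 3: $\mu$ is a sink for large $\beta$ and small $\eps$.} The phase $\phi=\alpha-p$ satisfies $\dd\phi=(p-\beta\sin2\phi)\,\dd t-\dd B$ for a standard Brownian motion $B$. Put $s=\sqrt\beta\sin2\phi$. Apply It\^o's formula to a periodic primitive of the odd function $-\sin^2\phi\,\arctan s$. Stationarity gives
\[
\int\sin^2\phi\,\Big[s\arctan s-\frac{\cos2\phi}{1+s^2}\Big]\dd\nu=O(\beta^{-1/2}).
\]
The bracket is always at least $-1$, and it is at least $1$ if $|s|\ge2$. If $|s|<2$ and $\beta$ is large, then either $\sin^2\phi=O(1/\beta)$, or $\cos2\phi\le-1/2$ and the bracket is at least $1/10$. Consequently $\int\sin^2\phi\,\dd\nu\to0$ as $\beta\to\infty$.

For $\eps=0$ the linearization along ${\cal Y}$ is block triangular in $(q,z,w)$, with bounded coefficients and diagonal blocks
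\[
-I+\tfrac12\one b^{\sf T},\qquad\beta\,\D_zV,\qquad\beta M .
\]
The first block has eigenvalues $-1$ and $-1/2$. Where $\sin\phi=0$, the symmetric parts of $\D_zV$ and $M$ have largest eigenvalues $-2$ and $-5/4$. These largest eigenvalues are continuous periodic functions of $(p,\phi)$, so their $\nu$-averages are negative for large $\beta$. Fix such a $\beta$. The top exponent is then negative for $\eps=0$. As an infimum of continuous functions of $\eps$, it stays negative for small $\eps>0$.

By Lemma~\ref{local}, some deterministic open ball is attracted by $\mu$ with positive probability. The attracted orbits have $\mu$ as their only limit measure, which excludes \eqref{conv}. Relations \eqref{dies} and \eqref{quasi} fail because $\sigma$ is constant and nonzero.
\end{proof}

\subsection{Examples}

\begin{Example}[Biochemical control circuit]{\rm
The last example of \cite{CS13} is the following Stratonovich system on $\RR^d_+$:
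\begin{align*}
\dd x^1&=\big(g(L_dx^d_t)-\alpha_1x^1\big)\dd t+\sigma_1x^1\circ\dd W^1,\\
\dd x^j&=\big(L_{j-1}x_t^{j-1}-\alpha_jx^j\big)\dd t+\sigma_jx^j\circ\dd W^j,\qquad j=2,\dots,d.
\end{align*}
Here $\alpha_j>0$, and $L_j$ denotes averaging with respect to a probability measure on $[-r,0]$. Let $g\in C^1(\RR_+)$, with $g$ and $g'$ positive and bounded. Hypotheses (G), (M) and (P) are immediate. It is shown in \cite{CS13} that there is a random element $v\gg0$ such that $Rv$ is a super-equilibrium for every $R\ge1$. Each solution thus stays below a multiple of a stationary process, which gives (B).

Suppose that at least one $\sigma_j$ is nonzero. All components of the noiseless solutions become positive, so Corollary~\ref{all} applies. Every solution converges almost surely and exponentially fast to an attracting random equilibrium. No concavity or small slope of $g$ is required.}
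\end{Example}

\begin{Example}[Scalar positive feedback]{\rm
Consider
\[
\dd x(t)=\big(f(x(t))+g(x(t-1))\big)\dd t+\sigma(x(t))\,\dd W(t)
\]
on a compact interval, with $f,g\in C^1$ and $g'\ge0$. Assume (G)(i), and let $\sigma$ be smooth and vanish at the endpoints. Theorem~\ref{main} applies whatever other zeros $\sigma$ may have.

This class also shows that part 2 of the theorem has the right form. For $\sigma=0$ there can be nonconstant periodic solutions, so an exceptional set is needed. The equation
\[
\dd x=-x(1-x^2)\,\dd t+(1-x^2)\,\dd W
\]
on $[-1,1]$ has the interior solutions $x(t)=\tanh(W(t)+{\rm const})$. They satisfy \eqref{quasi} with ${\cal E}=\{-1,1\}$, but return to $0$ at arbitrarily large times. So the time average in \eqref{quasi} cannot be replaced by a limit.}
\end{Example}

\begin{thebibliography}{99}\small
\bibitem{Arn} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.
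\bibitem{AC} L. Arnold and I. Chueshov, Order-preserving random dynamical systems: equilibria, attractors, applications, \emph{Dynam. Stability Systems} 13 (1998), 265--280.
\bibitem{Ben} M. Bena\"{\i}m, Convergence with probability one of stochastic approximation algorithms whose average is cooperative, \emph{Nonlinearity} 13 (2000), 601--616.
\bibitem{Bis} J.-M. Bismut, Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions, \emph{Z. Wahrsch. Verw. Gebiete} 56 (1981), 469--505.
\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.
\bibitem{Chu} I. Chueshov, \emph{Monotone Random Systems: Theory and Applications}, Lecture Notes in Math. 1779, Springer, 2002.
\bibitem{CS04} I. Chueshov and M. Scheutzow, On the structure of attractors and invariant measures for a class of monotone random systems, \emph{Dyn. Syst.} 19 (2004), 127--144.
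\bibitem{CS13} I. Chueshov and M. Scheutzow, Invariance and monotonicity for stochastic delay differential equations, \emph{Discrete Contin. Dyn. Syst. Ser. B} 18 (2013), 1533--1554.
\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge Univ. Press, 1996.
\bibitem{EHS} G. A. Enciso, M. W. Hirsch and H. L. Smith, Prevalent behavior of strongly order preserving semiflows, \emph{J. Dynam. Differential Equations} 20 (2008), 115--132.
\bibitem{FGS} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise for order-preserving random dynamical systems, \emph{Ann. Probab.} 45 (2017), 1325--1350.
\bibitem{H85} M. W. Hirsch, Systems of differential equations that are competitive or cooperative II: Convergence almost everywhere, \emph{SIAM J. Math. Anal.} 16 (1985), 423--439.
\bibitem{H88} M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, \emph{J. Reine Angew. Math.} 383 (1988), 1--53.
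\bibitem{JL} J. Jiang and X. Lv, Small-gain theorems for nonlinear stochastic systems with inputs and outputs II: Multiplicative white noise case, arXiv:1612.00680.
\bibitem{JSW} J. Jiang, X. Sheng and Y. Wang, Stochastic stability of monotone dynamical systems I: The irreducible cooperative systems, arXiv:2412.19977.
\bibitem{KV} V. Kleptsyn and D. Volk, Physical measures for nonlinear random walks on interval, arXiv:1110.2117.
\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge Univ. Press, 1990.
\bibitem{LeJ} Y. Le Jan, \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 111--120.
\bibitem{Mal} D. Malicet, Random walks on ${\rm Homeo}(S^1)$, \emph{Comm. Math. Phys.} 356 (2017), 1083--1116.
\bibitem{MiS} J. Mierczy\'nski and W. Shen, Principal Lyapunov exponents and principal Floquet spaces of positive random dynamical systems I: General theory, \emph{Trans. Amer. Math. Soc.} 365 (2013), 5329--5365.
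\bibitem{MS} S.-E. A. Mohammed and M. Scheutzow, The stable manifold theorem for non-linear stochastic systems with memory I: Existence of the semiflow, \emph{J. Funct. Anal.} 205 (2003), 271--305.
\bibitem{PT} P. Pol\'a\v{c}ik and I. Tere\v{s}\v{c}\'ak, Convergence to cycles as a typical asymptotic behavior in smooth strongly monotone discrete-time dynamical systems, \emph{Arch. Rational Mech. Anal.} 116 (1992), 339--360.
\bibitem{SY} W. Shen and Y. Yi, Almost automorphic and almost periodic dynamics in skew-product semiflows, \emph{Mem. Amer. Math. Soc.} 136 (1998), no. 647.
\bibitem{Sma} S. Smale, On the differential equations of species in competition, \emph{J. Math. Biol.} 3 (1976), 5--7.
\bibitem{Smi} H. L. Smith, \emph{Monotone Dynamical Systems}, Amer. Math. Soc., 1995.
\bibitem{Tak} P. Tak\'a\v{c}, Domains of attraction of generic $\omega$-limit sets for strongly monotone discrete-time semigroups, \emph{J. Reine Angew. Math.} 423 (1992), 101--173.
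\end{thebibliography}

\end{document}
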